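# Exact structure of the magnetization staircase in spin-1 condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state magnetization of a finite spin-1 condensate rises in discrete steps as the linear Zeeman shift is tuned. Here we determine the structure of this staircase in the single mode approximation, for every atom number $N$ and every quadratic Zeeman shift $q$. In a ferromagnetic condensate with $q>0$, we prove that all steps occur and that their widths decrease strictly with the magnetization. The exact magnetization stays within two atoms of the mean-field curve, even at the quantum critical point, and this bound is optimal. At that point the first steps have width $\sim N^{-1/3}$ at fixed density, instead of $\sim N^{-1}$, and no other choice of $q$ gives a larger order. In an anti-ferromagnetic condensate, we prove that the magnetization rises in steps of two, apart from a possible initial jump when $q>0$, whose size we bound. The results apply to single mode condensates of $^{87}$Rb and $^{23}$Na.

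---

A conserved quantity with a discrete spectrum can follow a continuously tuned field only by jumping. Which values appear, and over what range of field, is decided by the lowest energy at each value. In a mesoscopic system this is a delicate question, since the width of a step is a second difference of extensive energies and is typically $N^2$ times smaller than the energies themselves.

Bharath, Chapman and Sá de Melo [1] proposed to observe such staircases in spin-1 Bose-Einstein condensates (BECs). For the ferromagnet, they inferred convexity of the energy from two limiting cases and a plot for $N=10$, and estimated the step width as $\sim1/N$. For the anti-ferromagnet they omitted the quadratic Zeeman term, in which case the spectrum is explicit [2,3].

With that term included, the mean-field phase diagram is well known [4,5]. The model has a Bethe ansatz solution [6] and an exact mapping to a rotor [7], and rigorous bounds on Zeeman populations are available [8]. An $N^{-1/3}$ scaling of critical gaps is known from numerical and asymptotic studies of this model [9] and of related two-level boson models [10]. To our knowledge, these works do not establish which steps occur at a given $N$, or control their positions and widths uniformly in the parameters.

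In this letter, we do so by means of an exact identity for the width of a step. We first order and locate all the ferromagnetic steps. Next, we determine their widths and show how far they can be enlarged. Finally, we treat the anti-ferromagnet. Our starting points are the rotor equation of Ref. [7] and the Bethe equations of Ref. [6]. Comparing logarithmic derivatives of wave functions to study levels as a function of angular momentum is a classical method in potential theory [11]. Complete proofs are in the Supplementary Information.

*Staircase in a ferromagnetic spin-1 BEC.* In the single mode approximation, $N\ge2$ atoms have the spin Hamiltonian

$$H=cS^2+qQ_{zz}-pS_z . \tag{1}$$

Here $\vec S$ is the total spin and $Q_{zz}$ counts the atoms in the Zeeman levels $\pm1$. We treat $p$ and $q$ as independent. Let $E_m=E_{-m}$ be the lowest eigenvalue of $cS^2+qQ_{zz}$ with $S_z=m$. The ground state magnetization $m_{gs}(p)$ minimizes $E_m-pm$. For steps of height $h$, define

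$$p_m=\frac{E_{m+h}-E_m}{h},\qquad w_m=p_m-p_{m-h}. \tag{2}$$

When all the $w_m$ are positive, the $p_m$ are the fields at which $m_{gs}$ jumps and the $w_m$ are the plateau widths.

Take $c<0$ and $h=1$. For $q\le0$ the fully polarized states minimize both $cS^2$ and $qQ_{zz}$, so the magnetization jumps directly from $-N$ to $N$. For $q>0$ the staircase is complete.

**Result 1.** *For $c<0$, every $q>0$ and every $N\geq 2$,*

$$w_0>w_1>\dots>w_{N-1}=b-\sqrt{b^2-4|c|q}>0, \tag{3}$$

*where $b=(2N-1)|c|+q$. In particular, each of the $2N+1$ magnetizations has a plateau.*

Thus the convexity proposed in Ref. [1] holds strictly, the third differences of $E_m$ also have a fixed sign for $m\ge0$, and the narrowest step is known exactly. The reason is that $w_m$ and $w_{m+1}$ are averages of the same positive, decreasing function, with weights whose ratio is monotone.

To locate the steps, we compare them with the mean-field magnetization [5]. For $0\le p\le q$ this is the positive part $M_+$ of

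$$M(p)=\frac{p\,(p^2-q^2+qq_c)}{4|c|q^2},\qquad q_c=4N|c| . \tag{4}$$

The value $q_c$ marks the transition between the broken-axisymmetry and polar phases at $p=0$.

**Result 2.** *For $c<0$, $q>0$ and $0\le m\le N-1$,*

$$m+\tfrac12<M(p_m)<m+2 . \tag{5}$$

*Neither constant can be improved uniformly in $N$ and $q$. Consequently,*

$$-2<m_{gs}(p)-M_+(p)<\tfrac12\qquad(0\le p\le q). \tag{6}$$

These bounds do not require large $N$, and they hold at $q=q_c$, where the Bogoliubov expansion fails.

*Staircase at the critical point.* For $\xi>0$, let $\bar p(\xi)$ be the positive solution of $M(\bar p)=\xi$. The width suggested by mean-field theory is

$$\bar w(\xi)=\frac{d\bar p}{d\xi}=\frac{4|c|q^2}{3\bar p^2-q^2+qq_c}. \tag{7}$$

Equation (5) controls sums of consecutive widths. The ordering in Eq. (3) turns this into control of each width.

**Result 3.** *For $c<0$, $q>0$ and $1\le m\le N-1$,*

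$$\frac15<\frac{w_m}{\bar w(m)}<5,\qquad \frac{w_m}{\bar w(m)}=1+O(m^{-1/2}), \tag{8}$$

*with an error constant independent of $N$, $q$ and $c$. Moreover,*

$$w_m>\tfrac4{15}|c|\left(\tfrac Nm\right)^{2/3}\ \text{ at } q=q_c,\qquad w_m<20|c|\left(\tfrac Nm\right)^{2/3}\ \text{ for all } q>0. \tag{9}$$

At fixed density, $q_c$ is fixed and $|c|\propto1/N$. For a fixed ratio $q/q_c\neq1$, Eq. (8) gives $w_m\sim q_c/N$, which is the scale found in Ref. [1]. At the critical point it gives $w_m\sim q_cN^{-1/3}m^{-2/3}$. The first steps are therefore wider by a factor of order $N^{2/3}$, and no tuning of $q$ improves this order.

As an illustration, take a $^{87}$Rb condensate with $N=2.7\times10^4$. The bounds give $w_1<q_c/5400$ at $q=q_c/2$ and $w_1>q_c/450$ at $q=q_c$, a guaranteed twelvefold gain.

*Staircase in an anti-ferromagnetic spin-1 BEC.* Now take $c>0$ and $h=2$. At $q=0$ the plateaus are the values of $m$ with $N-m$ even, and $w_m=4c$ for $2\le m\le N-2$ [1,3]. The two signs of $q$ change this pattern in different ways.

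**Result 4.** *Let $c>0$ and $N\ge2$.*

*(a) If $q<0$, the plateaus are exactly $m=-N,-N+2,\dots,N$. For $2\le m\le N-2$, their widths exceed $4c$ and decrease strictly with $m$.*

*(b) If $q>0$, there is an integer $m_*$, with $2\le m_*\le N$ and $N-m_*$ even, such that the plateaus with $m\ge0$ are*

$$m=0,\ m_*,\ m_*+2,\ \dots,\ N, \tag{10}$$

*together with, possibly, $m=1$ when $N$ is odd. Furthermore,*

$$m_*<2+\sqrt{1+Nq/c}, \tag{11}$$

*and $m_*=N$ for sufficiently large $q$.*

A positive quadratic shift, as produced by a static field in $^{23}$Na, can thus remove only one block of steps at the bottom of the staircase. The resulting jump is the finite-size form of the first-order transition of mean-field theory [4,5].

To conclude, we have found which magnetization steps occur in a single mode spin-1 condensate, and for the ferromagnet we have bounded their positions and widths uniformly through the critical point. The ground state does not change along a plateau, so the entanglement entropy studied in Ref. [1] is constant on the same intervals. We have not determined the entropy on each plateau or a matching lower bound on $m_*$, and we have not treated perturbations that break the conservation of $S_z$.

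## References

[1] H. M. Bharath, M. S. Chapman and C. A. R. Sá de Melo, arXiv:1804.03745 (2018).

[2] C. K. Law, H. Pu and N. P. Bigelow, Phys. Rev. Lett. **81**, 5257 (1998).

[3] M. Koashi and M. Ueda, Phys. Rev. Lett. **84**, 1066 (2000); T.-L. Ho and S. K. Yip, Phys. Rev. Lett. **84**, 4031 (2000).

[4] J. Stenger *et al.*, Nature **396**, 345 (1998).

[5] K. Murata, H. Saito and M. Ueda, Phys. Rev. A **75**, 013607 (2007); Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[6] N. M. Bogoliubov, J. Math. Sci. **136**, 3552 (2006); A. Lamacraft, Phys. Rev. A **83**, 033605 (2011).

[7] R. Barnett, J. D. Sau and S. Das Sarma, Phys. Rev. A **82**, 031602(R) (2010).

[8] H. Tasaki, Phys. Rev. Lett. **110**, 230402 (2013).

[9] Z. Zhang and L.-M. Duan, Phys. Rev. Lett. **111**, 180401 (2013).

[10] D. J. Rowe, P. S. Turner and G. Rosensteel, Phys. Rev. Lett. **93**, 232502 (2004); S. Dusuel *et al.*, Phys. Rev. C **72**, 064332 (2005).

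[11] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).

[12] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1939), Ch. VI.

---

# Supplementary Information

Section I locates the zeros of the lowest state in each sector, and Section II derives the width identity. Sections III–VI prove Results 1–4 in order.

Throughout, we set $|c|=1$ and $\lambda=q/c\ne0$, with $q>0$ whenever $c<0$. We write

$$t=z^2,\qquad u=1-z^2,\qquad s=|u|,$$

and a prime on a function denotes $d/dz$. Two elementary facts are used repeatedly.

**(A)** If a function vanishes at both ends of an interval, and its derivative is first nonnegative and then nonpositive, then the function is nonnegative.

**(B)** Multiplying a positive weight by a positive, strictly increasing function lowers the normalized average of any strictly decreasing function. This is Chebyshev's integral inequality.

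## I. The sector ground states

Fix $0\le m\le N$ and write $n=N-m=2r+\nu$ with $\nu\in\{0,1\}$. Represent the Cartesian creation operators by variables $X,Y,Z$. States become homogeneous polynomials of degree $N$, the operator $S^2$ becomes the squared orbital angular momentum, and $Q_{zz}=N-Z\partial_Z$.

A state of magnetization $m$ has the form $(X+iY)^mR^nP(Z/R)$. Here $R^2=X^2+Y^2+Z^2$ and $P(z)=z^\nu f(t)$, with $f$ a polynomial of degree at most $r$. The eigenvalue equation for $cS^2+qQ_{zz}$ is

$$-uP''+[2(m+1)-\lambda u]zP'+[m(m+1)+\lambda(m+nu)]P=\frac Ec P. \tag{S1}$$

For $\psi=s^{m/2}e^{\lambda t/4}P$, it becomes the rotor equation [7]

$$-(u\psi')'+\Big(\frac{m^2}{u}+V\Big)\psi=\frac Ec\psi,\qquad V=\frac{\lambda^2}{4}ut+\lambda\Big(N+\frac32\Big)u-\lambda . \tag{S2}$$

Since Eq. (S1) is a polynomial identity, Eq. (S2) holds for $z>1$ as well as for $0<z<1$. The potential $V$ does not depend on $m$. We write $P_m,f_m,\psi_m$ for the state of energy $E_m$.

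**Lemma 1.** *The level $E_m$ is nondegenerate in its sector, and $f_m$ has $r$ simple real roots. They all lie in $(0,1)$ if $c<0$, in $(1,\infty)$ if $c>0>q$, and in $(-\infty,0)$ if $c,q>0$.*

*Proof.* We follow the Heine–Stieltjes argument [6,12]. A leading term $z^k$ of $P$ produces a term $\lambda(k-n)z^{k+2}$ in Eq. (S1), so $\deg f=r$. The indicial exponents at $z=1$ are $0$ and $-m$. Hence $P(1)\ne0$, and the polynomial solution at a given $E$ is unique up to a factor and can be taken real. Zeros at ordinary points are simple, so $f$ has simple roots and $f(0)\neq0$.

The sector therefore has $r+1$ distinct eigenvalues. By Sturm comparison, the number of zeros of $P$ in $(0,1)$ increases strictly with $E/c$. This number is at most $r$, so it runs through $0,\dots,r$. The state of energy $E_m$ thus has all its roots in $(0,1)$ if $c<0$, and none there if $c>0$.

At a root $t_j$ of $f$, Eq. (S1) reads

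$$\sum_{k\ne j}\frac{2}{t_j-t_k}+\frac{\nu+1/2}{t_j}+\frac{m+1}{t_j-1}+\frac\lambda2=0 .$$

If there were nonreal roots, the left side would have negative imaginary part at a root of largest imaginary part. So all roots are real. If $\lambda<0$, the smallest root cannot be negative, since every term would then be negative. If $\lambda>0$, the largest root cannot exceed $1$, since every term would then be positive. ∎

## II. The width identity

Let $I=(1,\infty)$ if $c<0$ and $I=(0,1)$ if $c>0$. Let $I^*$ be the other of these two intervals. By Lemma 1, we can take $\psi_m>0$ on $I$.

On either interval introduce $y=\frac12\ln|(z-1)/(z+1)|$, which runs from $-\infty$ at $z=1$ to $0$ at the other end. A dot denotes $d/dy=-u\,d/dz$. Then $\dot s=2sz>0$ and $s\,dy=|dz|$. Equation (S2) becomes

$$\ddot\psi_m=(m^2+uV\mp sE_m)\psi_m , \tag{S3}$$

with the upper sign on $I$ and the lower sign on $I^*$. On $I$, define

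$$U_m=\frac{\dot\psi_m}{\psi_m}=mz-u\Big(\frac{P_m'}{P_m}+\frac{\lambda z}2\Big),\qquad D_m=\frac{U_{m+h}-U_m}{h},\qquad K_m=\frac{1-D_m^2}{s}. \tag{S4}$$

Near $z=1$ we have $D_m=1+O(s)$. Subtracting Eq. (S3) for two sectors eliminates $V$:

$$\dot D_m+(U_m+U_{m+h})D_m=2m+h-sp_m . \tag{S5}$$

This equation and Eq. (S7) below hold for any $h$. For the conclusions of this section, take $h=1$ if $c<0$, and take $h=2$ with $N-m$ even if $c>0$.

The function $\psi_m\psi_{m+h}D_m$ vanishes at both ends of $I$. At $z=\infty$ this is due to the Gaussian factor, and at $z=0$ it is because $D_m=0$. Its $y$-derivative is $(2m+h-sp_m)\psi_m\psi_{m+h}$. Therefore

$$p_m=(2m+h)\,\langle 1/s\rangle_{\psi_m\psi_{m+h}}>0, \tag{S6}$$

where $\langle\cdot\rangle_\omega$ is the normalized average over $I$ with weight $\omega\,dz$. The derivative changes sign exactly once, from positive to negative. Hence $D_m>0$, and $\psi_{m+h}/\psi_m$ increases strictly with $s$.

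On $I^*$, the coefficient in Eq. (S3) for sector $m+h$ exceeds that for sector $m$ by $h(2m+h+sp_m)>0$. The Wronskian of the two solutions vanishes at $y=-\infty$. By Sturm comparison, $\psi_m$ has a zero before the first zero of $\psi_{m+h}$, and one between any two consecutive zeros of $\psi_{m+h}$. In the first two cases of Lemma 1, the roots $t_j$ of $f_m$ and $\tilde t_j$ of $f_{m+h}$, ordered by distance from $1$, therefore obey

$$|t_j-1|<|\tilde t_j-1| .$$

Now let $h\le m\le N-h$, and put $D_+=D_m$, $D_-=D_{m-h}$ and $C=D_+-D_-$. Subtracting two copies of Eq. (S5) gives

$$\dot C+2U_mC+h(D_+^2+D_-^2)=2h-sw_m .$$

We use $D_+^2+D_-^2=2D_\pm^2\mp C(D_++D_-)$ and $h(D_++D_-)=U_{m+h}-U_{m-h}$ to write this in two ways:

$$\frac{d}{dy}(\omega_m^\pm C)=\omega_m^\pm\big[2h(1-D_\pm^2)-sw_m\big],\qquad \omega_m^\pm=\psi_m^2\Big(\frac{\psi_{m-h}}{\psi_{m+h}}\Big)^{\pm1}. \tag{S7}$$

At $z=1$ the weights are bounded and $C=O(s)$. At $z=\infty$ they have Gaussian decay, and at $z=0$ we have $C=0$. Integration gives the width identity

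$$w_m=2h\langle K_m\rangle_{\omega_m^+}=2h\langle K_{m-h}\rangle_{\omega_m^-}. \tag{S8}$$

**Lemma 2.** *Let $h\le m\le N-2h$.*

*(i) If $K_m$ decreases strictly with $s$, then $w_{m+h}<w_m$.*

*(ii) Suppose that, for some $y_0\in[-\infty,0)$, we have $K_m\le0$ for $y\le y_0$ and $K_m>0$ for $y>y_0$. Then $w_m\ge0$ implies $w_{m+h}>0$.*

*Proof.* By Eq. (S8), $w_m$ and $w_{m+h}$ are both averages of $2hK_m$. The ratio of their weights,

$$g=\frac{\omega_{m+h}^-}{\omega_m^+}=\Big(\frac{\psi_{m+h}}{\psi_m}\Big)^3\frac{\psi_{m+2h}}{\psi_{m-h}},$$

increases strictly with $s$. Fact (B) gives (i). For (ii), the case $y_0=-\infty$ is immediate. Otherwise,

$$\int_I K_m\,g\,\omega_m^+\,dz>g(y_0)\int_I K_m\,\omega_m^+\,dz\ge0 .\qquad ∎$$

## III. Ordering of the ferromagnetic steps

Here $c=-1$, $h=1$ and $t=1+s$. Fix $0\le m\le N-1$. Since $zP_m'/P_m=n+\sum_j2t_j/(t-t_j)$, Eq. (S4) gives

$$F\equiv zD_m=1-sd,\qquad td=2\sum_j(t_j-\tilde t_j)\,\frac{t}{t-t_j}\,\frac{t}{t-\tilde t_j}. \tag{S9}$$

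If $f_{m+1}$ has one root fewer than $f_m$, we set the last $\tilde t_j$ equal to $0$. By Section II, $0\le\tilde t_j<t_j<1$. Hence $td$ and $d$ are nonnegative and nonincreasing in $s$. Also $0<F\le1$, because $D_m>0$. It follows that

$$tK_m=1+2d-sd^2=1+d(1+F)\ge1,\qquad \partial_s(tK_m)=2F\,\partial_sd-d^2\le0 .$$

Thus $K_m$ is positive and strictly decreasing. Equation (S8) and Lemma 2(i) give $w_1>\dots>w_{N-1}>0$.

Equation (S6) and fact (B) give $p_1/3<p_0$. This is the remaining inequality $w_1<w_0$, since $w_0=2p_0$.

Finally, for $n=0,1$ the sectors are one-dimensional and $E_m=qm-N(N+1)$. For $n=2$, inserting $P=z^2-\eta/(2q)$ in Eq. (S1) gives

$$E=q(N-2)-N(N+1)+\eta,\qquad \eta^2-2b\eta+4q=0 .$$

So $w_{N-1}$ is the smaller root $\eta$. This proves Result 1.

## IV. Positions of the ferromagnetic steps

Write $p=p_m$, $x=p/q$, $\bar m=m+\frac12$ and $\rho=\psi_m\psi_{m+1}/z$. Equation (S5) is equivalent to

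$$\partial_s(\rho F)=\Big(\frac{\bar m}{s}-\frac p2\Big)\rho . \tag{S10}$$

*Bounds on $F$.* As $z\to\infty$, $\dot D_m$ is bounded and $U_m+U_{m+1}=-qzs+O(z)$. Equation (S5) then gives $F\to x$. Hence $0<x\le1$ and $td\to1-x$. Since $td$ is nonincreasing, $td\ge1-x$.

Next, $\partial_s\ln\rho=\bar m/s-q/2+\Sigma$, where $\Sigma$ is the sum of $1/(t-t_j)$ over the roots of both $f_m$ and $f_{m+1}$. Therefore

$$\partial_s[\rho(F-x)]=\frac\rho s\big[\bar m(1-x)-xs\Sigma\big].$$

The function $s\Sigma$ is nondecreasing, and $\rho(F-x)$ vanishes at both ends, so fact (A) gives $F\ge x$. Altogether,

$$x\le F\le x+\frac{1-x}{t}. \tag{S11}$$

*An exact formula for $M(p_m)$.* In the rest of this section, averages use the weight $z\sqrt s\,\psi_m\psi_{m+1}\,dz\propto z\sqrt s\,\rho\,ds$. Multiply Eq. (S10) by $zs^{1/2}$ and by $zs^{3/2}$, and integrate by parts. This gives

$$\Big\langle\frac{\bar m}s\Big\rangle=\frac p2-\Big\langle\frac F{2s}+\frac F{2t}\Big\rangle,\qquad \frac p2\langle s\rangle=\bar m+\Big\langle F\Big(2-\frac1{2t}\Big)\Big\rangle . \tag{S12}$$

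On $I$, Eq. (S2) reads $\mathcal H_m\psi_m=E_m\psi_m$, where $\mathcal H_m=-\partial_zs\partial_z+m^2/s-V$. The Legendre ladder operator $L=s^{(m+1)/2}\partial_z\,s^{-m/2}$ obeys $\mathcal H_{m+1}L=L\mathcal H_m+\sqrt s\,V'$. Apply this to $\psi_m$ and integrate against $\psi_{m+1}$. The boundary terms vanish, leaving

$$p\int_I\psi_{m+1}L\psi_m\,dz=\int_I\sqrt s\,V'\psi_m\psi_{m+1}\,dz .$$

We have $L\psi_m=\psi_m(U_m-mz)/\sqrt s$ and $2U_m=s\,(\ln\psi_m\psi_{m+1})'-D_m$. One integration by parts gives

$$\int_I\psi_{m+1}L\psi_m\,dz=-\int_I\psi_m\psi_{m+1}\,\frac{\bar mz+D_m/2}{\sqrt s}\,dz .$$

Consequently,

$$p\Big\langle\frac{\bar m}s+\frac F{2st}\Big\rangle=-\Big\langle\frac{V'}z\Big\rangle=q^2\langle s\rangle+\frac{q^2}2-q(2N+3).$$

Since $1/(st)=1/s-1/t$, the first relation in Eq. (S12) turns the left side into $p^2/2-p\langle F/t\rangle$. The second relation eliminates $\langle s\rangle$. The outcome is

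$$M(p_m)=m+\frac12-\frac{3x}2+\Big\langle F\Big(2-\frac{1-x^2}{2t}\Big)\Big\rangle . \tag{S13}$$

By Eq. (S11) and $t\ge1$, the quantity being averaged is at least $x(3+x^2)/2$. With $\sigma=1/t$, it is at most

$$[x+(1-x)\sigma]\,[2-(1-x^2)\sigma/2].$$

The $\sigma$-derivative of this expression is at least $(1-x)/2$ on $[0,1]$, so its maximum is $(3+x^2)/2$. We obtain

$$m+\frac12+\frac{x^3}2\le M(p_m)\le m+2-\frac{x(3-x)}2 , \tag{S14}$$

which proves Eq. (5). Equation (6) follows because $M_+$ is nondecreasing, $M_+(q)=N$, and the plateau $m$ extends from $p_{m-1}$ to $p_m$.

*Optimality of the lower constant.* In the multiplet of total spin $N$, the expectation of $Q_{zz}$ is $[N(N-1)+m^2]/(2N-1)$. As $q\to0$, first order perturbation theory therefore gives $M(p_m)\to N(2m+1)/(2N-1)$. This tends to $m+\frac12$ as $N\to\infty$.

*Optimality of the upper constant.* Take $m=0$ and $q=(4N+6)/\tau$, with $0<\tau<1$ fixed. Then $V=q+q^2u(t-\tau)/4$. On $I$ we have $-V\ge-q$, so $E_0\ge-q$.

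On $I^*$, the coefficient $u(V+E_0)$ in Eq. (S3) is then nonnegative for $t\ge\tau$. Since $\dot\psi_0=0$ and $\psi_0\neq0$ at $z=1$, the function $\psi_0$ has no zero in that range. Thus all $t_j\le\tau$, and Eq. (S9) gives $d\le(1-\tau)^{-2}$.

Now let $N\to\infty$. The bounds $0<M(p_0)<2$ force $x\to\sqrt{1-\tau}$. Equation (S12) then gives $\langle s\rangle\le5/p_0\to0$. Hence $\langle1-F\rangle$ and $\langle1-1/t\rangle$ tend to zero, and Eq. (S13) gives $M(p_0)\to2-x(3-x)/2$. This approaches $2$ as $\tau\to1$, which completes the proof of Result 2.

## V. Widths of the ferromagnetic steps

Put $\alpha=q(4N-q)$. The function $\bar w$ is decreasing, and

$$-\frac{d\ln\bar w}{d\ln\xi}=\frac{6\bar p^2(\bar p^2+\alpha)}{(3\bar p^2+\alpha)^2}\le\frac34 , \tag{S15}$$

the inequality being equivalent to $(\bar p^2-\alpha)^2\ge0$. Equation (5) says that $\bar p(m+\frac12)<p_m<\bar p(m+2)$.

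For integers $1\le j\le m$, Result 1 gives

$$w_m\le\frac{p_m-p_{m-j}}j\le\Big(1+\frac3{2j}\Big)\bar w\big(m-j+\tfrac12\big).$$

For integers $k\ge2$ with $m+k\le N$, it gives

$$w_m\ge\frac{p_{m+k-1}-p_{m-1}}k\ge\Big(1-\frac3{2k}\Big)\bar w\big(m+k-\tfrac12\big).$$

The resulting lower bound also holds when $m+k>N$, because

$$w_m\ge w_{N-1}>\frac{2q}b>\frac{2q}{q+2N}=\bar w(N).$$

Combining these bounds with Eq. (S15), we find

$$\Big(1-\frac3{2k}\Big)\Big(\frac m{m+k-\frac12}\Big)^{3/4}\le\frac{w_m}{\bar w(m)}\le\Big(1+\frac3{2j}\Big)\Big(\frac m{m-j+\frac12}\Big)^{3/4}.$$

For $k=4$ the left side is at least $\frac58(2/9)^{3/4}>\frac15$. For $j=1$ the right side is at most $\frac52\,2^{3/4}<5$. The choice $j=k-1=\lceil\sqrt m\rceil$ gives the error estimate in Eq. (8).

At $q=4N$ we have $\bar p(m)=4N^{2/3}m^{1/3}$, so $\bar w(m)=\frac43(N/m)^{2/3}$. For general $q$, the inequality of arithmetic and geometric means gives

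$$\bar w(m)=\frac{2q^2}{\bar p^2+2q^2m/\bar p}\le\frac23\Big(\frac qm\Big)^{2/3}.$$

For $q\le8N$ this is at most $\frac83(N/m)^{2/3}$. For $q\ge8N$ we have $\bar p^2\ge q^2/2$, so $\bar w\le4$. In both cases $\bar w(m)\le4(N/m)^{2/3}$. Equation (9) now follows from Eq. (8), proving Result 3.

## VI. The anti-ferromagnetic steps

Here $c=1$, $I=(0,1)$ and $t=1-s$. Equation (S4) becomes

$$U_m=z(m-sW_m)-\frac{\nu s}z,\qquad W_m=\frac q2+\sum_j\frac2{t-t_j}. \tag{S16}$$

By Lemma 1, $W_m<0$ if $q<0$. If $q>0$, then $W_m$ is positive and nonincreasing in $z$. We write $W_m(0)$ for its value at $z=0$.

*Adjacent sectors.* Let $N-m$ be odd. Put $\Delta=E_{m+1}-E_m$ and $\rho=\psi_m\psi_{m+1}/z$, and define

$$F=z(U_{m+1}-U_m)=1-st\,(W_{m+1}-W_m).$$

Equation (S5) with $h=1$ again gives Eq. (S10), with $p$ replaced by $\Delta$. Since $\partial_s\ln\rho=\bar m/s-(W_m+W_{m+1})/2$, we have

$$\partial_s[\rho(1-F)]=\tfrac12\rho\,(\Delta-W_m-W_{m+1}).$$

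The function $\rho(1-F)$ vanishes at both ends, so $\Delta$ is an average of $W_m+W_{m+1}$. For $q>0$, fact (A) also gives $F\le1$, that is, $W_m\le W_{m+1}$. Therefore

$$\Delta<0\quad(q<0),\qquad 0<\Delta\le2W_{m+1}(0)\quad(q>0). \tag{S17}$$

*Negative $q$.* By Eq. (S17), a sector with $m\geq0$ and $N-m$ odd never contains the ground state for $p\ge0$. For $N-m$ even and $h=2$,

$$D_m=z(1-sd),\qquad d=\sum_{j=1}^{r}\frac1{t_j-t}-\sum_{j=1}^{r-1}\frac1{\tilde t_j-t}.$$

Since $1<t_j<\tilde t_j$, the function $d$ is positive and decreasing in $s$. Since $D_m>0$, we have $1-sd>0$. As in Section III, $2d-sd^2$ is then positive and decreasing. Hence

$$K_m=1+t(2d-sd^2)$$

exceeds $1$ and decreases strictly. Equations (S6) and (S8), with Lemma 2(i), prove Result 4(a).

*Positive $q$.* In this case we control the sign of $K_m$. For $m\ge1$ with $N-m$ even, define

$$\Omega_m=\frac{m-U_m}s=\frac m{1+z}+zW_m>0 .$$

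**Lemma 3.** *There is a $z_0\in[0,1]$ such that $\Omega_m'<0$ on $(0,z_0)$ and $\Omega_m'\ge0$ on $(z_0,1)$. If $z_0>0$, then $\Omega_m\ge W_m(0)$ on $[0,1]$.*

*Proof.* We drop the subscript. Equation (S3) gives

$$s\Omega'-2(z+m)\Omega+s\Omega^2=V-E .$$

Differentiating, we obtain $s\Omega''=2z(B\Omega'+\Gamma)$, where

$$B=2+m-sW,\qquad \Gamma=\Omega^2+\frac\Omega z-\frac{q^2}4(2z^2-1)-q\Big(N+\frac32\Big).$$

Since $(s^2\psi^2)'=-2zs\psi^2B$, the function $J=s^2\psi^2\Omega'$ satisfies

$$J'=2zs\psi^2\,\Gamma,\qquad J(1)=0 .$$

Let $(z_1,z_0)$ be a maximal subinterval of $(0,1)$ on which $J<0$. Then $J(z_0)=0$, and $\Gamma$ decreases strictly on this interval because $\Omega$ is positive and decreasing there. There are points arbitrarily close to $z_0$ with $J'>0$. Hence $\Gamma>0$, and so $J'>0$, on the whole interval. This rules out $J(z_1)=0$, so $z_1=0$. The first claim follows, with $z_0=0$ if there is no such interval.

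Suppose $z_0>0$. Then $\Omega'(0)=W(0)-m\le0$. Since $sW$ decreases with $z$, the function $B$ is increasing and at least $2$. Thus $\Gamma/B$ is positive and decreasing on $(0,z_0)$, and there

$$-J(z)=\int_z^{z_0}\frac\Gamma B\,\big[-(s^2\psi^2)'\big]\,dz\le\Big(\frac\Gamma B\,s^2\psi^2\Big)(z).$$

This says that $B\Omega'+\Gamma\ge0$, so $\Omega$ is convex on $(0,z_0)$. Consequently,

$$\min\Omega=\Omega(z_0)\ge m+z_0[W(0)-m]\ge W(0).\qquad ∎$$

Now take $h=1$ or $2$, with $N-m-h$ even, and put

$$G=\psi_m\psi_{m+h}\,e^{-hy}(D_m-1).$$

Then $G\to0$ as $y\to-\infty$, and Eq. (S5) gives

$$\dot G=s\,\psi_m\psi_{m+h}\,e^{-hy}\,(2\Omega_{m+h}-p_m). \tag{S18}$$

*Sectors with $N-m$ odd are skipped.* Take $h=1$, so that $p_m=\Delta$. At $z=0$ we have $G=\rho F>0$. Apply Lemma 3 to $\Omega_{m+1}$.

- If $z_0>0$, Eq. (S17) gives $\dot G\ge0$.
- If $z_0=0$, then $\Omega_{m+1}$ is nonincreasing in $y$, so $\dot G$ can change sign only from positive to negative.

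In both cases $G\ge0$. Thus $D_m\ge1$ and $K_m\le0$, with strict inequalities near $z=0$.

For $m\ge1$, integrate Eq. (S7) with $h=1$ and the upper sign. The boundary term at $z=0$ vanishes, because $\omega_m^+=O(z^2)$ and $C=O(1/z)$. We find

$$E_{m+1}-2E_m+E_{m-1}=2\langle K_m\rangle_{\omega_m^+}<0 .$$

Such a sector never contains the ground state.

*At most one block of steps is missing.* Take $h=2$ and $N-m$ even. At $z=0$ we now have $D_m=0$, so $G<0$. By Lemma 3 and Eq. (S18), the set where $\dot G<0$ is an interval. Before that interval $G\ge0$, and after it $G$ is bounded above by its negative final value. So once $G$ is negative, it stays negative. Since $D_m>0$, the hypothesis of Lemma 2(ii) holds, and

$$w_m\ge0\ \Longrightarrow\ w_{m+2}>0\qquad(2\le m\le N-4). \tag{S19}$$

Equations (S6) and (S17) show that $E_0<E_m$ for all $m\ge1$ with $N-m$ even. Hence $m=0$ has a plateau.

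Let $m_*$ be the smallest $m\ge2$ with a plateau. It exists, since $m=N$ has one. If $m_*<N$, then $w_{m_*}>0$, and Eq. (S19) gives $p_{m_*}<p_{m_*+2}<\dots<p_{N-2}$. As $p$ increases from the plateau $m_*$, smaller magnetizations remain higher in energy. The ground state therefore passes through each of $m_*+2,\dots,N$, which proves Eq. (10).

*Size of the jump.* The weight in Eq. (S6) is $s^{m+1}$ times a strictly increasing function of $z$, and $1/s$ also increases with $z$. By fact (B),

$$p_m>(2m+2)\frac{\int_0^1s^m\,dz}{\int_0^1s^{m+1}\,dz}=2m+3 . \tag{S20}$$

Let $m\le N$ be positive, with $N-m$ even and $m^2\ge1+Nq$. The state of total spin $m$ gives $E_m\le m(m+1)+Nq$. Also $E_0\ge0$ and $E_1\ge2$. Hence

$$\frac{E_m-E_0}m\le2m+3,\qquad\frac{E_m-E_1}{m-1}\le2m+3 .$$

For $p$ slightly above $2m+3$, sector $m$ thus lies below sectors $0$ and $1$. By Eq. (S20), it also lies below sectors $m+2,m+4,\dots,N$. So some magnetization between $2$ and $m$ has a plateau, and $m_*\le m$. Choosing the smallest admissible $m$ gives Eq. (11). If there is none, then $m_*\le N<\sqrt{1+Nq}$, and Eq. (11) again holds.

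Finally, as $q\to\infty$ at fixed $N$, the lowest state of sector $m$ tends to the number state with $m$ atoms in level $+1$ and $N-m$ in level $0$. Perturbation theory gives

$$E_m=qm+N(N+1)-(N-m)(N-m-1)+O(1/q).$$

For large $q$ this is strictly concave on $0\le m\le N$, so $m_*=N$. This completes the proof of Result 4.
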